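\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pw}{\mathbf P}
\newcommand{\Ew}{\mathbf E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\proof}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf The spectral dimension of critical trees\\[2mm] and the fluctuations of the return probability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract.} We study simple random walk on the infinite tree associated with an arbitrary critical offspring distribution. With no assumption on moments or tails, we determine the averaged generating function for return probabilities, and the mass, up to absolute constants. We give a necessary and sufficient condition for the spectral dimension to exist and find its value. For finite variance, and hence for all generic trees, we show that the return probability at time $2n$ on an individual tree has lower envelope $c_-n^{-2/3}(\log\log n)^{-1}$ and upper envelope $c_+n^{-2/3}(\log\log n)^{1/3}$. We also find the corresponding exponents for stable offspring distributions.

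\section{Introduction}

Random walks are a basic probe of the large scale structure of random graphs. Trees are a natural testing ground for them, and they also serve as models of branched polymers, of critical percolation in high dimensions and of some phases of discretised gravity. Let $p_\tau(t)$ be the probability that simple random walk on a rooted tree $\tau$ is back at the root at time $t$, and let $p(t)$ be its ensemble average. The {\it spectral dimension} is
\begin{equation}\label{ds}
d_s=-2\lim_{n\to\infty}\frac{\log p(2n)}{\log n},
\end{equation}
when the limit exists. It is conveniently studied through the generating function
\[
Q_\tau(x)=\sum_{n\ge0}p_\tau(2n)(1-x)^n,\qquad 0<x\le1,
\]
and its average $Q(x)$.

We consider Kesten's tree \cite{Kesten}, the critical Galton--Watson tree conditioned to survive. Let $\xi$ be the offspring number and $f$ its generating function. The tree is called {\it generic} if $f$ is analytic in a neighbourhood of the closed unit disc. Durhuus, Jonsson and Wheater \cite{DJW} proved that $Q(x)$ is then bounded above and below by multiples of $x^{-1/3}$, so that $d_s=4/3$. The same value was obtained by Barlow and Kumagai \cite{BK} for binomial offspring and by Fujii and Kumagai \cite{FK} for finite variance. Croydon and Kumagai \cite{CK} showed that individual trees have spectral dimension $2\theta/(2\theta-1)$ when $\xi$ is attracted to a stable law of index $\theta\in(1,2]$. Stef\'ansson and Zohren \cite{SZ} treated critical non-generic trees by means of the generating function for the size of the branches.

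Our first aim is to remove all conditions on the tail of $\xi$. Put
\[
\Lambda(u)=1-f'(1-u)
\]
and, for small $x$, let $R=R(x)$ be the solution of
\begin{equation}\label{R}
R\,\Lambda(xR^2)=1 .
\end{equation}
If $f''(1)<\infty$ then $R(x)\sim(f''(1)x)^{-1/3}$. Here and below $\sim$ means that the ratio tends to 1, and $\asymp$ that it stays between positive constants. We also set
\[
\Phi(x)=\ell\,R(\ell^2x),\qquad \ell=\log\log R(x).
\]

\begin{theorem}
There are absolute constants $c,C>0$ such that, for every critical offspring distribution and all sufficiently small $x$,
\begin{equation}\label{main}
c\,R(x)\le Q(x)\le C\,R(x).
\end{equation}
Moreover, for almost every tree,
\begin{equation}\label{env}
c\le\limsup_{x\to0}\frac{Q_\tau(x)}{\Phi(x)}\le C,\qquad
Q_\tau(x)\ge\frac{R(x)}{(\log R(x))^2}\quad\text{for small }x.
\end{equation}
\end{theorem}

This leads to a complete description of when (\ref{ds}) makes sense.

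\begin{theorem}
The spectral dimension exists if and only if the limit
\[
\gamma=\lim_{u\to0}\frac{\log\Lambda(u)}{\log u}\in[0,1]
\]
exists and, in the case $\gamma=0$, also $\PP(\xi>k)=k^{-1+o(1)}$. Its value is then
\[
d_s=\frac{2+2\gamma}{1+2\gamma}.
\]
In particular, $d_s=4/3$ if and only if $\EE\,\xi^q<\infty$ for all $q<2$. If $\gamma>0$, then $p_\tau$ has the same exponent for almost every tree. If $\Lambda$ is regularly varying at $0$ with positive index, then $p(2n)\asymp R(1/n)/n$.
\end{theorem}

The last hypothesis is that of \cite{CK}, with $\theta=1+\gamma$. Moments of $p_\tau(2n)$ of order less than $1-1/\theta$ were estimated there, and the first moment was left open. The model of \cite{CK} differs from ours only in having no extra link at the root.

Our second aim is to find the exact size of the corrections to $d_s=4/3$ on an individual tree. For binomial offspring it is shown in \cite{BK} that $n^{2/3}p_\tau(2n)$ eventually lies between a negative and a positive power of $\log\log n$, and that it is at most of order $(\log\log n)^{-1/6}$ infinitely often. For $\theta<2$ there are logarithmic fluctuations \cite{CK}. These results are surveyed in \cite{ACK}, and general criteria for fluctuations are given in \cite{FHK}. As noted in \cite{SW}, the optimal exponents had not been found. They are as follows.

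\begin{theorem}
(a) If $f''(1)<\infty$, there are non-random constants $c_\pm\in(0,\infty)$ such that almost surely
\begin{equation}\label{lil}
\limsup_{n\to\infty}\frac{n^{2/3}p_\tau(2n)}{(\log\log n)^{1/3}}=c_+,\qquad
\liminf_{n\to\infty}\,n^{2/3}(\log\log n)\,p_\tau(2n)=c_- .
\end{equation}
(b) If $\Lambda$ is regularly varying at $0$ with index $\gamma\in(0,1)$, then almost surely
\begin{equation}\label{stable}
0<\limsup_{n\to\infty}\frac{n\,p_\tau(2n)}{\Phi(1/n)}<\infty,\qquad
\liminf_{n\to\infty}\frac{\log\big(n\,p_\tau(2n)/R(1/n)\big)}{\log\log n}=-\frac1\gamma .
\end{equation}
\end{theorem}

For Theorem 1 we combine the deterministic inequalities of \cite{DJW} with Laplace transforms of volumes. The use of such transforms to find an envelope follows Fristedt and Pruitt \cite{FP}, and an upper envelope of the same type is stated in \cite{ACK} for the one-dimensional trap model. For the lower envelope we replace the balls of earlier work by a random neighbourhood of the root. It is cut off wherever the walk must pass a large finite branch, and it grows like a subcritical branching process.

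Section 2 describes the ensembles and Section 3 contains the volume estimates. Theorems 1 and 2 are proved in Section 4 and Theorem 3 in Section 5. In Section 6 we show that the mass is of order $1/R(x)$, and Section 7 lists what remains open. Two technical arguments are placed in appendices.

\section{Critical ensembles of infinite trees}

All trees are planar and locally finite, with a root $r$ of order 1. We write $\sigma_v$ for the order of a vertex $v$, and call its distance from $r$ its height. For a tree $T$, let $|T|$ be the number of links, $h(T)$ the maximal height, $B_L$ the ball of radius $L$ around $r$, and $D_L$ the number of vertices at height $L$.

Let $p_k=\PP(\xi=k)$. The distribution is {\it critical} if $\EE\,\xi=1$ and $p_1<1$. Let $\mu$ be the law of the finite tree in which the neighbour of $r$ starts a Galton--Watson process with this offspring distribution. Let $\eta$ have generating function $f'$, so that $\PP(\eta=k)=(k+1)p_{k+1}$.

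Under the measure $\nu$ the tree consists of an infinite path $r=s_0,s_1,s_2,\dots$, the {\it spine}, with $\eta_i$ finite {\it branches} rooted at $s_i$ for each $i\ge1$. The $\eta_i$ are independent copies of $\eta$, the branches are independent with law $\mu$, and $s_{i+1}$ has a uniform position among the children of $s_i$. Averages are written $\av{\cdot}_\mu$ and $\av{\cdot}_\nu$, and ``almost surely'' refers to $\nu$. If $F\ge0$ depends only on $B_L$, then \cite[Lemma 1.14]{Kesten}
\begin{equation}\label{bias}
\av{F}_\nu=\av{FD_L}_\mu .
\end{equation}
Every ensemble of finite trees defined by branching weights has an infinite volume limit, which is either such a measure $\nu$ or has a vertex of infinite order \cite[Theorem 7.1]{Janson}. Our results therefore cover all the locally finite limits.

We denote by $\tau_i$ the tree with root $s_i$ which contains $s_{i+1}$ and its descendants; it has law $\nu$. We let $V_L$ be $L$ plus the total size of the branches at $s_1,\dots,s_L$.

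The function $\Lambda(u)=\EE[1-(1-u)^\eta]$ is continuous, concave and strictly increasing, with $\Lambda(0)=0$, and
\begin{equation}\label{Lam}
\tfrac12\,\EE\min(1,u\eta)\le\Lambda(u)\le\EE\min(1,u\eta).
\end{equation}
In terms of $u=xR^2$, equation (\ref{R}) reads
\begin{equation}\label{par}
x=u\Lambda(u)^2,\qquad R=1/\Lambda(u).
\end{equation}
Thus $R(x)$ increases continuously to infinity as $x\downarrow0$. Since $xR^3=u/\Lambda(u)$ is non-decreasing in $u$,
\begin{equation}\label{doub}
R(x)\le R(x/K^2)\le K^{2/3}R(x),\qquad K\ge1.
\end{equation}
We always take $x$ so small that $u\le1/2$ and $R\ge2$.

\section{Volume estimates}

In this section $x$, $u$ and $R$ are related by (\ref{par}), and $\lambda>0$ is defined by
\[
e^{-\lambda}f(1-u)=1-u .
\]

\begin{lemma}\label{L1}
We have $xR/2\le\lambda\le2xR$ and $\av{e^{-\lambda|T|}}_\mu=1-u$. For integers $L\ge1$ and $j\ge2R$,
\begin{equation}\label{lap}
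\av{e^{-\lambda V_L}}_\nu\ge e^{-3L/R},\qquad \av{e^{-\lambda|B_{L+j}|}}_\nu\le e^{-L/(2R)} .
\end{equation}
\end{lemma}

\proof Write $f(1-u)=1-u+\Psi$, where $\Psi=\int_0^u\Lambda$. By concavity, $u/(2R)\le\Psi\le u/R$. Now $e^\lambda-1=\Psi/(1-u)\le2u/R$ and $1-e^{-\lambda}=\Psi/f(1-u)\ge u/(2R)$. Since $u/R=xR$, this gives the bounds on $\lambda$.

The numbers $g_j=1-\av{e^{-\lambda|B_j|}}_\mu$ satisfy $g_0=0$ and $g_{j+1}=\phi(g_j)$, where $\phi(g)=1-e^{-\lambda}f(1-g)$. The map $\phi$ is increasing and concave, with $\phi(u)=u$ and $\phi(0)\ge u/(2R)$. Comparing it with its chord on $[0,u]$ we get
\[
0\le u-g_{j+1}\le\Big(1-\frac1{2R}\Big)(u-g_j).
\]
Hence $g_j\to u$, and $g_j\ge u/2$ for $j\ge2R$.

It follows that $\av{e^{-\lambda V_L}}_\nu=\big(e^{-\lambda}(1-1/R)\big)^L$. This is at least $e^{-3L/R}$ because $\lambda\le1/R\le1/2$. Finally, $B_{L+j}$ contains the ball of radius $j$ in each branch at $s_1,\dots,s_L$. So the second average is at most $(1-\Lambda(g_j))^L$, and $\Lambda(g_j)\ge\Lambda(u/2)\ge1/(2R)$. \qed

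\begin{lemma}\label{L2}
For real $K\ge1$ and integers $L\ge1$,
\begin{align}
\nu\big(V_{\lceil KR\rceil}\le14K/(xR)\big)&\ge\tfrac12e^{-6K},\label{va}\\
\nu\big(V_L>2/(xR)\big)&\le5L/R,\label{vb}\\
\nu\big(|B_{\lfloor7KR\rfloor}|\le K/(2xR)\big)&\le e^{-K}.\label{vc}
\end{align}
\end{lemma}

\proof For $L=\lceil KR\rceil\le2KR$, (\ref{lap}) gives $\nu(\lambda V_L\le7K)\ge e^{-6K}-e^{-7K}$, which proves (\ref{va}). For any $L$ it gives $(1-e^{-1})\,\nu(\lambda V_L>1)\le3L/R$, which proves (\ref{vb}). For (\ref{vc}), take $L=\lceil4KR\rceil$ and $j=\lceil2R\rceil$. Then $L+j\le7KR$ and $\nu(\lambda|B_{L+j}|\le K)\le e^Ke^{-2K}$. \qed

\section{Proof of Theorems 1 and 2}

We write $\omega$ for the walk, and $\Pw,\Ew$ for probability and expectation on a fixed tree. Put $Y_\tau=1/Q_\tau$, so that $1-Y_\tau(x)$ is the generating function for first returns to the root. For a tree with one spine, let $S_i$ be the sum of $Y_T$ over the branches $T$ at $s_i$.

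We quote the following from Section 4 of \cite{DJW}: the recursion for first returns, Lemmas 6 and 7, and the bound on $Q_\tau$ in Section 4.2. These are statements about a fixed tree and do not involve the ensemble.

\begin{lemma}\label{L3}
Let $\tau$ be a tree, and let $S$ be the sum of $Y_T$ over the subtrees $T$ rooted at the neighbour of $r$ and not containing $r$. Then for all $L\ge1$,
\begin{align}
Y_\tau&=\frac{x+S}{1+S},\qquad\text{so that}\quad Q_\tau\le1+\frac1S,\label{rec}\\
Q_\tau&\le L+\frac{2}{x|B_L|}.\label{up}
\end{align}
Finite trees satisfy $Y_T\le x|T|$, and if $\tau$ has one spine then
\begin{equation}\label{low}
Y_\tau\le\frac1L+Lx+\sum_{i=1}^LS_i\le\frac1L+xV_L .
\end{equation}
\end{lemma}

We also use two standard consequences of reversibility. The probability of being back at the starting point at time $2n$ is non-increasing in $n$, and for any finite set $F$ of vertices,
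\begin{equation}\label{CS}
p_\tau(2n)=\sum_v\frac{\Pw(\omega(n)=v)^2}{\sigma_v}\ge\frac{\Pw(\omega(n)\in F)^2}{\sum_{v\in F}\sigma_v}.
\end{equation}
If $a_n\ge0$ is non-increasing and $\hat a(x)=\sum_n a_n(1-x)^n$, then for $n\ge2$,
\begin{equation}\label{taub}
x\big(\hat a(x)-4\hat a(1/n)\big)\le a_n\le\frac4n\,\hat a(1/n).
\end{equation}
Indeed, $na_n\le\sum_{k<n}a_k\le4\hat a(1/n)$ and $\hat a(x)\le\sum_{k<n}a_k+a_n/x$.

\subsection{Bounds on $Q(x)$}

On the event in (\ref{va}), inequality (\ref{low}) gives $Y_\tau(x/K^2)\le15/(KR)$. Outside the event in (\ref{vc}), inequality (\ref{up}) gives $Q_\tau(x/K^2)\le11KR$. So for all $K\ge1$,
\begin{align}
\nu\big(Q_\tau(x/K^2)\ge KR(x)/15\big)&\ge\tfrac12e^{-6K},\label{t1}\\
\nu\big(Q_\tau(x/K^2)>11KR(x)\big)&\le e^{-K}.\label{t2}
\end{align}
The lower bound in (\ref{main}) is (\ref{t1}) with $K=1$. Since $Q_\tau(x)\le Q_\tau(x/K^2)$, integrating (\ref{t2}) over $K$ gives the upper bound, and also
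\begin{equation}\label{second}
\av{Q_\tau(x)^2}_\nu\le CR(x)^2 .
\end{equation}

\subsection{Bounds on $Q_\tau(x)$}

Define $y_j$ by $R(y_j)=2^j$, and put $K_j=2\log j$ and $x_j=y_j/K_j^2$. By (\ref{t2}) and the Borel--Cantelli lemma, almost surely $Q_\tau(x_j)\le11K_j2^j$ for large $j$. If $x_{j+1}\le x\le x_j$, then $\ell\sim\log j$ by (\ref{doub}). Hence $\ell^2x\le y_j$ and $\Phi(x)\ge2^j\ell$ for large $j$. As $Q_\tau(x)\le Q_\tau(x_{j+1})$, the upper limit in (\ref{env}) is at most 44.

Next take $L=\lceil2^jj^{-3/2}\rceil$. By (\ref{vb}) and (\ref{low}), $Q_\tau(y_j)\ge L/3$ outside an event of probability $5L2^{-j}$. These probabilities are summable, and monotonicity in $x$ gives the last inequality in (\ref{env}).

Finally, redefine $y_j$ by $R(y_j)=R_j=e^{j^2}$, and put $K_j=\frac16\log j$, $x_j=y_j/K_j^2$ and $L_j=\lceil K_jR_j\rceil$. The events
\[
V_{L_j}-V_{L_{j-1}}\le14K_j/(y_jR_j)
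\]
are independent. By (\ref{va}) they have probability at least $1/(2j)$ for large $j$, so infinitely many occur. By (\ref{vb}), $V_{L_{j-1}}\le2/(y_jR_j)$ for all large $j$. Thus (\ref{low}) gives $Q_\tau(x_j)\ge K_jR_j/17$ infinitely often. At $x=x_j$ we have $\ell\sim12K_j$, so $\Phi(x_j)\le\ell R_j$, and the upper limit is at least $1/204$. This proves Theorem 1. \qed

\subsection{The spectral dimension}

By (\ref{par}), $R(x)=x^{-\alpha+o(1)}$ for some $\alpha$ if and only if $\gamma$ exists, and then $\alpha=\gamma/(1+2\gamma)$. If $d_s$ exists, then $Q(x)=x^{-\alpha+o(1)}$ with $\alpha=\max(1-d_s/2,0)$, so $\gamma$ exists by (\ref{main}).

Conversely, suppose that $\gamma$ exists and is positive. By Theorem 1, both $Q(x)$ and, almost surely, $Q_\tau(x)$ equal $x^{-\alpha+o(1)}$. Apply (\ref{taub}) with $x=n^{-1-\epsilon}$ and let $\epsilon\to0$. This shows that $p(2n)$ and $p_\tau(2n)$ equal $n^{\alpha-1+o(1)}$, so $d_s=2-2\alpha$. If $\Lambda$ is regularly varying with index $\gamma>0$, then $R$ is regularly varying with index $-\alpha<0$. In that case (\ref{taub}), with $x=\epsilon/n$ and a small fixed $\epsilon$, gives $p(2n)\asymp R(1/n)/n$.

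By (\ref{Lam}), $\gamma=1$ exactly when $\EE\,\eta^q<\infty$ for all $q<1$, which is the stated moment condition on $\xi$. The case $\gamma=0$ is treated in Appendix B, which completes the proof of Theorem 2. \qed

\section{Proof of Theorem 3}

In this section $\Lambda$ is regularly varying with index $\gamma\in(0,1]$. This includes finite variance, where $\Lambda(u)\sim f''(1)u$. Constants may now depend on the offspring distribution. We use Karamata's theorems and Potter's bounds as given in \cite{BGT}.

\subsection{The upper envelope}

By (\ref{taub}) and (\ref{env}), $\limsup np_\tau(2n)/\Phi(1/n)\le4C$. The function $\Phi$ is regularly varying with index $-\alpha<0$, so
\[
\sum_nn^{-1}\Phi(1/n)(1-x)^n\sim\Gamma(\alpha)\Phi(x),
\]
where the sum is over large $n$. The lower bound in (\ref{env}) therefore forces $\limsup np_\tau(2n)/\Phi(1/n)\ge c/\Gamma(\alpha)$. This is the first part of (\ref{stable}). For finite variance $\Phi(1/n)\sim(n\log\log n/f''(1))^{1/3}$, so the upper limit in (\ref{lil}) is positive and finite.

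\subsection{Lower bound on $p_\tau(2n)$}

Consider a path $r=v_0,v_1,\dots,v_n$ in a tree, and suppose that the side branches at $v_1,\dots,v_{n-1}$ are finite. As on the spine, let $S_i$ be the sum of $Y_T(x)$ over the side branches at $v_i$, and put $z=\sqrt{1-x}$. Let $U_i$ be the generating function, with weight $z$ per step, of walks from $v_i$ stopped on reaching $v_n$, with or without killing at $v_0$. Decomposing according to the first step from $v_i$ gives, for $0<i<n$,
\begin{equation}\label{U}
U_{i+1}-2U_i+U_{i-1}=b_iU_i,\qquad b_i=\frac{2+S_i}z-2 .
\end{equation}
For $x\le1/2$ we have $S_i\le b_i\le2(x+S_i)$.

\begin{lemma}\label{L4}
Let $H(x)$ be the generating function of walks from $v_0$ to $v_n$ which visit neither endpoint in between. Then
\[
\frac{H(x)}{H(0)}\le\Big(1+\sum_{i=1}^{n-1}\frac{i(n-i)}n\,S_i\Big)^{-1}.
\]
\end{lemma}

\proof Normalise the solution of (\ref{U}) by $U_0=0$ and $U_1=1$. Then $H(x)=z/U_n$ and $H(0)=1/n$. By convexity $U_i\ge i$, so
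\[
U_n=n+\sum_i(n-i)b_iU_i\ge n+\sum_ii(n-i)S_i .
\]
\qed

For a large integer $M$, define $u=u_M$ by $\Lambda(u)=1/M$ and put $x_M=u/M^2$, so that $R(x_M)=M$. Call a finite tree $T$ a {\it trap} if
\[
h(T)\le M\quad\text{and}\quad Q_T(x_M)\le aM,
\]
where the constant $a$ is fixed in the next lemma.

Call a tree {\it slow} if it contains a path $r=v_0,\dots,v_M=w$ with the following properties:
\begin{itemize}
\item $w$ has a descendant at height $2M$;
\item all side branches at $v_1,\dots,v_{M-1}$ have height at most $M$;
\item some $v_i$ with $M/3\le i\le2M/3$ carries a trap.
\end{itemize}
Slowness depends only on $B_{2M}$. The vertex $w$ is unique, since it is an ancestor of every vertex at height $2M$.

\begin{lemma}\label{L5}
There are constants $a,\kappa>0$ such that $\mu(\text{trap})\ge u$ and $\nu(\text{slow})\ge\kappa$ for all large $M$.
\end{lemma}

\proof Let $\delta_M=\mu(h(T)>M)$. Slack's theorem \cite[Lemma 2]{Slack} states, in our notation, that
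\begin{equation}\label{slack}
\Lambda(\delta_M)\sim\frac{1+\gamma}{\gamma M}.
\end{equation}
Hence $\delta_M/u$ has a positive finite limit. In Lemma \ref{L1} we have $\lambda\sim u/((1+\gamma)M)$. So Karamata's Tauberian theorem gives $\mu(|T|>\epsilon M/u)\sim c\,\epsilon^{-1/(1+\gamma)}u$, with $c$ independent of $\epsilon$. For small fixed $\epsilon$, the trees with $h(T)\le M$ and $|T|>\epsilon M/u$ therefore have measure at least $u$. By (\ref{up}) they are traps with $a=1+2/\epsilon$.

A spine vertex carries a branch of height greater than $M$ with probability $\Lambda(\delta_M)\le C/M$. It carries a trap and no such branch with probability at least $\Lambda(\delta_M+u)-\Lambda(\delta_M)\ge c/M$, by regular variation. By independence,
\[
\nu(\text{slow})\ge(1-C/M)^{M}\big(1-(1-c/M)^{M/4}\big),
\]
which is bounded away from 0. \qed

We now construct a neighbourhood $A(T)$ of the root. The {\it cell} of $T$ is the set of vertices of heights $1,\dots,2M-1$. For a vertex $v$ of height $2M$, let $T^v$ be the tree rooted at the parent of $v$ which contains $v$ and its descendants. If $T$ is slow, $A(T)$ is its cell. Otherwise $A(T)$ is the union of the cell and all the sets $A(T^v)$. Given $B_{2M}$ and the position of the spine, the trees $T^v$ are independent. They have law $\mu$, except for the one on the spine, which has law $\nu$.

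\begin{lemma}\label{L6}
There is a constant $c>0$ such that $p_\tau(2n)\ge c/|A(\tau)|$ whenever $n\le c/x_M$.
\end{lemma}

\proof We may assume that $A=A(\tau)$ is finite. Let $W$ be the set of the vertices $w$ of all slow trees met in the construction, and let $\mathcal T$ be the hitting time of $W$. Before time $\mathcal T$ the walk visits only vertices all of whose links lie within $A\cup\{r\}$. The sum of the orders of these vertices is at most $2|A|$.

Split a walk which first meets $W$ at $w$ at its last visit to the root $v_0$ of the corresponding slow tree. The second part is an arbitrary walk of the kind counted in Lemma \ref{L4}, since such walks meet no other point of $W$. The trap contributes at least $(2M/9)/(aM)$ to the sum in that lemma. So at $x=x_M$,
\[
\Ew[z^{\mathcal T};\,\omega(\mathcal T)=w]\le(1-\kappa')\,\Pw(\omega(\mathcal T)=w),\qquad 1-\kappa'=\Big(1+\frac2{9a}\Big)^{-1}.
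\]
Sum over $w$ and use $z^n\ge1-nx$. This gives $\Pw(\mathcal T>n)\ge\kappa'-nx$, and the lemma follows from (\ref{CS}). \qed

\begin{lemma}\label{L7}
For large $M$ and all $K\ge1$,
\begin{equation}\label{A1}
\nu\big(|A|>KM/u\big)\le C\,\Lambda(u/K)/\Lambda(u).
\end{equation}
If $f''(1)<\infty$, then also
\begin{equation}\label{A2}
\nu\big(|A|>KM^2\big)\le Ce^{-cK}+CM\,\PP(\eta\ge M).
\end{equation}
\end{lemma}

\proof By (\ref{bias}), $\av{D_{2M}\mathbf 1_{\text{not slow}}}_\mu\le1-\kappa$. Under $\mu$ the cells therefore form a subcritical branching process. Each has mean size $2M-1$, so $\av{|A|}_\mu\le2M/\kappa$.

Under $\nu$, the $j$th cell along the spine is reached with probability at most $(1-\kappa)^{j-1}$, independently of its contents. So on average at most $2M/\kappa$ spine vertices lie in $A$. Given that such a vertex has $\eta$ branches, it and its branches contribute on average at most $1+4M\eta/\kappa$ vertices to $A$. To see this, continue the construction in these branches whether or not the spine cell is slow: each has mean at most $2M$ vertices in that cell and mean one vertex just beyond it.

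The function $\min(1,\cdot)$ is subadditive and concave. Hence, for $N=KM/u$,
\[
\nu(|A|>N)\le\av{\min(1,|A|/N)}_\nu\le\frac{2M}\kappa\,\EE\min\Big(1,\frac{1+4M\eta/\kappa}{N}\Big).
\]
Now (\ref{A1}) follows from (\ref{Lam}) and $\Lambda(u/K)\ge\Lambda(u)/K$.

Suppose that $\EE\,\eta=f''(1)<\infty$, and call a vertex {\it large} if it has more than $M$ children. On average $A$ contains $O(M)$ vertices on the spine and $O(M^2)$ off it. Whether a vertex belongs to $A$ is independent of its own number of children. So the probability that $A$ contains a large vertex is at most
\begin{equation}\label{large}
CM\,\PP(\eta\ge M)+CM^2\,\PP(\xi>M)\le2CM\,\PP(\eta\ge M).
\end{equation}
In Appendix A we prove that
\begin{equation}\label{expm}
\big\langle e^{c|A|/M^2};\ A\text{ has no large vertex}\big\rangle_\nu\le C .
\end{equation}
Together these give (\ref{A2}). \qed

We apply these lemmas with $M=2^j$. For given $n$, the smallest $j$ with $n\le c/x_M$ satisfies $x_M\asymp1/n$, $M\asymp R(1/n)$ and $j\asymp\log n$.

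For finite variance, $\sum_j2^j\PP(\eta\ge2^j)\le2\,\EE\,\eta<\infty$. So the bounds (\ref{A2}) are summable when $K$ is a large multiple of $\log j$. Almost surely, then,
\begin{equation}\label{lowerlil}
p_\tau(2n)\ge\frac{c}{n^{2/3}\log\log n}\qquad\text{for large }n.
\end{equation}
For $\gamma<1$, Potter's bounds show that the bounds (\ref{A1}) are summable when $K=j^{q}$ with $q>1/\gamma$. Since $u/M=x_MM$, this gives $p_\tau(2n)\ge c\,(\log n)^{-q}R(1/n)/n$ for large $n$. The lower limit in (\ref{stable}) is thus at least $-1/\gamma$.

\subsection{Small values of $p_\tau(2n)$: finite variance}

The next lemma constructs, in effect, a binary tree with $K$ traps at its leaves and rapidly branching paths near its root.

\begin{lemma}\label{L8}
Let $f''(1)<\infty$. There is a constant $C_1>0$ such that, for large $M$ and all $K=2^j\le\sqrt M$,
\[
\mu\big(Q_T(x_M)\le(a+8)M/K\big)\ge e^{-C_1K}/M .
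\]
\end{lemma}

\proof Let $\pi(\rho)=\mu(Q_T(x_M)\le\rho)$, and fix $k\ge2$ with $p_k>0$. By (\ref{rec}), $Q_T\le\rho+1$ in each of two disjoint cases. In the first, some subtree at the neighbour of $r$ has $Q\le\rho$. In the second there are $k$ subtrees, none has $Q\le\rho$, and the first two have $Q\le2\rho$. Hence
\[
\pi(\rho+1)\ge\pi(\rho)-\tfrac12f''(1)\pi(\rho)^2+p_k\big(1-\pi(\rho)\big)^{k-2}\big(\pi(2\rho)-\pi(\rho)\big)^2 .
\]
Choose $\beta\in(0,\frac12)$ with $2^{-k}p_k-\frac12f''(1)\beta^2\ge\beta$. We claim that for $d\in\mathbb N$,
\begin{equation}\label{claim}
q\le\pi(2\rho)\ \text{ and }\ dq\le1\quad\Longrightarrow\quad\pi(\rho+d)\ge\beta dq^2 .
\end{equation}
This is clear if $\pi(\rho+d)\ge\beta q$. Otherwise $\pi<\beta q$ on $[\rho,\rho+d]$, and each of the $d$ unit steps increases $\pi$ by at least $\beta q^2$.

By Lemma \ref{L5} we may start from $\rho_0=aM$ and $q_0=c_0/M\le\pi(\rho_0)$, with a constant $c_0\le1$. Put
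\[
d_j=\lceil4^{-j}M\rceil,\qquad\rho_{j+1}=\rho_j/2+d_j,\qquad q_{j+1}=\beta4^{-j}Mq_j^2 .
\]
Then $d_jq_j\le1$, so (\ref{claim}) gives $\pi(\rho_j)\ge q_j$ for all $j$. As long as $4^j\le M$,
\[
2^j\rho_j\le aM+\sum_{i<j}2^{i+1}d_i\le(a+8)M .
\]
Finally, $2^{-j}\log(Mq_j)\ge\log c_0-\sum_{i\ge0}2^{-i-1}\log(4^i/\beta)=-C_1$. \qed

Take $M_i=8^i$, let $K_i$ be the largest power of 2 not exceeding $(\log i)/(2C_1)$, and put $L_i=M_i/K_i$. Consider the event that some $s_k$ with $L_i/2<k\le L_i$ carries a branch with $Q_T(x_{M_i})\le(a+8)L_i$. For large $i$ these events involve disjoint parts of the spine, so they are independent. By Lemma \ref{L8} their probabilities are at least $c\,e^{-C_1K_i}/K_i\ge c'i^{-1/2}/\log i$. Hence infinitely many occur.

When the $i$th event occurs, repeated use of (\ref{rec}) gives $Q_\tau(x_{M_i})\le(a+9)L_i$. Apply (\ref{taub}) with $n=\lfloor1/x_{M_i}\rfloor\asymp M_i^3$. We obtain $p_\tau(2n)\le Cn^{-2/3}/\log\log n$ infinitely often. Together with (\ref{lowerlil}), this shows that the lower limit in (\ref{lil}) is positive and finite.

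\subsection{Small values of $p_\tau(2n)$: the stable case}

Let $\gamma<1$ and fix a small $\epsilon>0$. For large $i$ put
\[
M=\lceil i(\log i)^{2\epsilon}\rceil,\qquad K=(\log i)^{(1-3\epsilon)/\gamma},\qquad n=\lfloor1/x_M\rfloor ,
\]
and let $E_i$ be the event that $s_i$ carries at least $K$ traps. By Karamata's theorem, $\PP(\eta\ge2K/u)\asymp\Lambda(u/K)$. Given $\eta\ge2K/u$, the number of traps is binomial with mean at least $2K$. So Potter's bounds give $\nu(E_i)\ge1/(i\log i)$ for large $i$.

Let $F_i$ be the event that $V_{i-1}\le2M/u$ and all branches at $s_1,\dots,s_{i-1}$ have height at most $i(\log i)^\epsilon$. By (\ref{vb}) and (\ref{slack}), $\nu(F_i)\to1$. Therefore the ratio of $\sum_{i\le N}\mathbf 1_{F_i}\nu(E_i)$ to $\sum_{i\le N}\nu(E_i)$ tends to 1 in probability, and the first sum diverges almost surely. Since $F_i$ is determined by the branches below $s_i$, L\'evy's conditional Borel--Cantelli lemma shows that $E_i\cap F_i$ occurs infinitely often.

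Suppose that $E_i\cap F_i$ occurs. On a tree with $N$ links, the mean time to hit a vertex at distance $d$ is at most $2Nd$. So from any vertex of the finite part below $s_i$, the mean time to hit $s_i$ is at most $Cn(\log i)^{-\epsilon}$. The transition operator on this part, killed at $s_i$, thus has norm at most $1-c(\log i)^\epsilon/n$. Here we use the norm $\|\varphi\|^2=\sum_v\varphi(v)^2/\sigma_v$ on measures, in which the unkilled operator is a contraction.

The generating function for returns to $s_i$ is at most $\sigma_{s_i}/S_i\le\sigma_{s_i}aM/K$ at $x=x_M$. By (\ref{taub}), the law at time $n$ of the walk started at $s_i$ therefore has squared norm at most $4aM/(nK)$. Now split the law of $\omega(3n)$ according to whether $s_i$ has been hit by time $2n$. By (\ref{CS}),
\[
p_\tau(6n)^{1/2}\le e^{-c(\log i)^\epsilon}p_\tau(2n)^{1/2}+\Big(\frac{4aM}{nK}\Big)^{1/2}.
\]
By Section 5.1, $p_\tau(2n)\le(M/n)\log n$ for large $i$. Also $\log n\asymp\log i$, so the first term is negligible. Since $M\asymp R(1/(3n))$, the lower limit in (\ref{stable}) is at most $-(1-3\epsilon)/\gamma$. Letting $\epsilon\to0$ proves part (b).

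\subsection{The constants $c_\pm$}

It remains to show that the limits in (\ref{lil}) are not random. Put $G_\tau(t)=\sum_{k\le t}p_\tau(k)$.

\begin{lemma}\label{L9}
For every tree with one spine, $G_\tau(t)-G_{\tau_1}(t)=O(t^{1/4})$.
\end{lemma}

\proof For any infinite tree, (\ref{up}) with $|B_L|\ge L$ gives $G_\tau(t)\le C\sqrt{t+1}$. Deleting from $\omega$ all steps along links outside $\tau_1$ produces a simple random walk $\omega'$ on $\tau_1$. Let $\Delta$ be the number of deleted steps among the first $t$. By reversibility, the mean number of visits to a vertex $v$ up to time $t$ is at most $\sigma_vG_\tau(t)$. Only finitely many links lie outside $\tau_1$, so $\Ew\Delta=O(t^{1/2})$.

Let $N(t)$ and $N'(t)$ count the steps from $s_1$ to $s_2$ among the first $t$ steps of $\omega$ and $\omega'$ respectively. Then $\Ew N'(t)=G_{\tau_1}(t-1)$. Also $\Ew N(t)=G_\tau(t)-1$, because a step from $s_1$ to $s_2$ is as likely as one from $s_1$ to $r$. Since $N(t)=N'(t-\Delta)$, the Markov property at time $t$ gives
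\[
0\le\Ew[N'(t)-N(t)]\le\Ew\,G_{\tau_1}(\Delta)\le C\sqrt{\Ew\Delta+1}=O(t^{1/4}).
\]
\qed

Fix $\epsilon>0$ and let $n'=\lceil(1+\epsilon)n\rceil$. Compare the increments of $G_\tau$ and $G_{\tau_1}$ between $2n$ and $2n'$. By monotonicity,
\[
p_{\tau_1}(2n')\le p_\tau(2n)+O(n^{-3/4}),
\]
and the same holds with $\tau$ and $\tau_1$ interchanged. The error is negligible in (\ref{lil}). Letting $\epsilon\to0$, we see that each of the two limits has the same value for $\tau$ and $\tau_1$, and hence for every $\tau_i$. By Kolmogorov's zero-one law they are almost surely constant. This completes the proof of Theorem 3. \qed

\section{The mass of critical trees}

Following \cite{DJW}, define the two-point function and the mass by
\[
Q(x;n)=\Big\langle\sum_{t\ge0}\Pw(\omega(t)=s_n)\,z^t\Big\rangle_\nu,\qquad m(x)=-\lim_{n\to\infty}\frac{\log Q(x;n)}n ,
\]
where $z=\sqrt{1-x}$. For generic trees it is shown there that $m(x)$ equals $x^{1/3}$ up to powers of $|\log x|$. The next result removes the logarithms and the genericity assumption. For binomial offspring it agrees with the averaged off-diagonal estimates of \cite{BK}.

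\begin{theorem}
For every critical offspring distribution the mass exists. There are absolute constants $c,C>0$ such that $c/R(x)\le m(x)\le C/R(x)$ for all sufficiently small $x$.
\end{theorem}

\proof Let $\mathcal T_n$ be the hitting time of $s_n$ and put $J_n=\av{\Ew z^{\mathcal T_n}}_\nu$. Then $J_n\le Q(x;n)\le2J_n/x$. Deleting the steps taken outside $\tau_k$ can only shorten the passage from $s_k$ to $s_{k+n}$. By independence it follows that $J_{k+n}\le J_kJ_n$. So $m(x)$ exists and equals $\sup_n(-n^{-1}\log J_n)$. Moreover $\Ew z^{\mathcal T_n}=1/U_n$, where $U$ solves (\ref{U}) along the spine with $U_0=1$ and $U_1=1/z$. This solution is increasing.

Take $L=\lceil44R\rceil$. For small $x$ we have $Lx\le1/(44R)$. By (\ref{t2}), $Y_\tau(x)\ge1/(11R)$ with probability at least $1/2$. On this event (\ref{low}) gives $\sum_{i\le L}S_i\ge1/(22R)$, so
\[
U_{2L}\ge1+L\sum_{i\le L}S_i\ge3 .
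\]
Hence $J_{2L}\le2/3$ and $m(x)\ge(2L)^{-1}\log(3/2)$.

For the upper bound put $N_i=U_i+R(U_i-U_{i-1})$. By (\ref{U}),
\[
N_{i+1}\le(1+1/R)(1+Rb_i)N_i .
\]
Now take $L=\lceil R\rceil$. By (\ref{va}), with probability at least $(e^{-6}/2)^k$ each of the first $k$ blocks of $L$ spine vertices contributes at most $14/(xR)$ to $V_{kL}$. On this event $R\sum_{i\le kL}b_i\le2RxV_{kL}\le28k$, so $U_{kL}\le N_1e^{30k}$. Therefore $m(x)\le37/R$. \qed

\section{Discussion}

A single length $R(x)$, read off directly from $f'$, controls both $Q(x)$ and the mass in every critical ensemble. In particular, the relation $m(x)\asymp1/Q(x)$ holds even when neither quantity has a critical exponent.

The two exponents in (\ref{lil}) have different origins. Large return probabilities come from an unusually thin stretch of spine, and gaining a factor $K$ in this way has probability of order $e^{-cK^3}$. Small ones come from $K$ competing large branches, which have probability of order $e^{-cK}$.

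Several questions remain. We have not computed $c_\pm$, nor shown that they depend on the offspring distribution only through its variance. In the stable case we have found the exponent of the lower envelope, but not an integral test. For $\gamma=0$ our results on individual trees concern $Q_\tau$ rather than $p_\tau$. Finally, the condensed phase, in which a vertex of infinite order appears \cite{JS}, is outside the scope of this article.

\section*{Appendix A}

Here we prove (\ref{expm}). Let $b=2f''(1)$ and $f_M(y)=\sum_{k\le M}p_ky^k$. For $0\le t\le1/M$ we have $(1+t)^M\le e$, so Taylor's formula gives
\[
f_M(1+t)\le1+t+bt^2,\qquad f_M'(1+t)\le1+2bt .
\]
Fix $\delta\in(0,\frac12)$ so small that $24b\delta\le\kappa$ and $e^{9b\delta}\le1+\kappa/4$. In this appendix put
\[
\lambda=b\delta^2/M^2,\qquad\vartheta=1+\delta/M .
\]
Let $\chi_j$ be the indicator that there is no large vertex of height less than $j$, and define
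\[
I_j=\av{\chi_j\,e^{\lambda|B_{j-1}|}\,\vartheta^{D_j}}_\mu .
\]
Then $I_1=\vartheta$ and $I_{j+1}=e^\lambda f_M(I_j)$. For large $M$ and $t\le2\delta/M$ we have $e^\lambda f_M(1+t)\le1+t+6b\delta^2/M^2$. By induction,
\begin{equation}\label{I}
I_j\le\vartheta+6b\delta^2j/M^2\le1+2\delta/M,\qquad j\le2M .
\end{equation}

Write $\chi=\chi_{2M}$, $D=D_{2M}$ and $X=\chi\, e^{\lambda|B_{2M-1}|}$. The bound (\ref{large}) tends to 0 as $M\to\infty$. So by (\ref{bias}) and Lemma \ref{L5}, for large $M$,
\[
\av{\chi D\,\mathbf 1_{\text{slow}}}_\mu=\nu(\text{slow},\ \chi=1)\ge\kappa/2 .
\]
Using $\vartheta^D-1\ge\delta D/M$ and (\ref{I}), we obtain
\begin{equation}\label{fix}
\av{X(\mathbf 1_{\text{slow}}+\vartheta^D\mathbf 1_{\text{not slow}})}_\mu\le I_{2M}-\frac{\kappa\delta}{2M}\le\vartheta .
\end{equation}
Let $A_k$ be the union of the first $k$ generations of cells in $A$. Let $Z_k=e^{\lambda|A_k|}$ if $A_k$ has no large vertex, and $Z_k=0$ otherwise, with $Z_0=1$. By (\ref{fix}) and induction on $k$, we have $\av{Z_k}_\mu\le\vartheta$ for all $k$.

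Under $\nu$, independence of the branches and (\ref{I}) give, for large $M$,
\[
\av{X\vartheta^{D-1}}_\nu=\prod_{j=1}^{2M-1}e^\lambda f_M'(I_j)\le e^{9b\delta}\le1+\kappa/4 .
\]
Slow trees contribute at least $\kappa/2$ to this average, so the other trees contribute at most $1-\kappa/4$. Hence
\[
\av{Z_{k+1}}_\nu\le2+(1-\kappa/4)\av{Z_k}_\nu ,
\]
and $\av{Z_k}_\nu\le8/\kappa$ for all $k$. Fatou's lemma gives (\ref{expm}) with $c=b\delta^2$. \qed

\section*{Appendix B}

Here we prove Theorem 2 for $\gamma=0$, that is, for $\Lambda(u)=u^{o(1)}$. By (\ref{main}) and (\ref{taub}), $p(2n)\le n^{-1+o(1)}$ and $\sum_np(2n)=\infty$. So $d_s$ equals 2 if it exists.

Suppose first that $\PP(\xi>k)=k^{-1+o(1)}$, and fix $\epsilon>0$. Then
\[
\PP(n\le\eta_1\le n^{1+\epsilon})\ge n\,\PP(n<\xi\le n^{1+\epsilon})=n^{-o(1)} .
\]
Condition on this event, and apply Lemma \ref{L1} with $u=n^{-1-\epsilon}$. The total size $N$ of the branches at $s_1$ satisfies $\av{e^{-\lambda N}}\ge(1-u)^{1/u}\ge1/4$. So $N\le2/\lambda=n^{1+\epsilon+o(1)}$ with probability at least $1/4-e^{-2}>0$. The walk avoids $s_2$ during its first $n$ steps with probability at least $(1-1/(n+2))^n\ge e^{-1}$. By (\ref{CS}), $p(2n)\ge n^{-1-\epsilon-o(1)}$. Hence $d_s=2$.

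Suppose next that the tail condition fails. Since $\PP(\xi>k)\le1/k$, there is then a $\delta>0$ such that $\PP(\xi>k)\le k^{-1-8\delta}$ for infinitely many $k$. For such $k$ put
\[
n=\lceil k^{1+3\delta}\rceil,\qquad N=k^{1+4\delta}.
\]
Call a vertex {\it small} if it has at most $k$ children, {\it huge} if it has more than $N$, and {\it medium} otherwise. A spine vertex is medium with probability at most $N\,\PP(\xi>k)\le k^{-4\delta}$. It is huge with probability
\[
\varepsilon=\sum_{j>N}jp_j\ge\Lambda(N^{-2})-N^{-1}=k^{-o(1)},
\]
by (\ref{Lam}).

Let $\mathcal A$ be the set of non-root vertices all of whose proper ancestors, other than $r$, are small. We have $\sum_{j\le k}jp_j\le1-\varepsilon$, and a small spine vertex has fewer than $k$ branches. So the mean number of vertices of $\mathcal A$ at height $j$ is at most $kj(1-\varepsilon)^{j-1}$. In particular $\av{|\mathcal A|}_\nu\le k^{1+o(1)}$, and on average at most $1/\varepsilon$ spine vertices lie in $\mathcal A$. By Markov's inequality, the following all hold outside an event of probability $k^{-\delta+o(1)}$:
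\begin{itemize}
\item $|\mathcal A|\le k^{1+\delta}$;
\item all vertices of $\mathcal A$ have height at most $k^\delta$;
\item $\mathcal A$ contains no medium vertex.
\end{itemize}

On such a tree the walk can leave $\mathcal A\cup\{r\}$ only through a huge vertex of $\mathcal A$, and there is one on the spine. From any starting point in $\mathcal A\cup\{r\}$, the mean time to reach a huge vertex is at most $4k^{1+2\delta}$. So the walk fails to reach one by time $2n$ with probability at most $e^{-ck^\delta}$. From a huge vertex $v$, the probability of being at $r$ at any given time is at most $1/\sigma_v\le1/N$, by reversibility. Hence
\[
p_\tau(2n)\le e^{-ck^\delta}+1/N=O(k^{-\delta}/n).
\]
On the exceptional event we use $p_\tau(2n)\le4Q_\tau(1/n)/n$, together with (\ref{second}) and the Cauchy--Schwarz inequality. Altogether $p(2n)\le k^{-\delta/2+o(1)}/n$ along this sequence of $k$. This is incompatible with $d_s=2$, so $d_s$ does not exist. \qed

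\end{document}
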